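\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\E{\mathbf E}\def\P{\mathbf P}\def\ii{\mathrm i}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\def\U{\mathcal U}\def\O{\mathcal O}\def\L{\mathcal L}\def\K{\mathcal K}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Asymptotic efficiency of maximum likelihood\\[4pt]
estimators in affine models with jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract:} We consider an affine process on $\R_+^m\times\R^{d-m}$ observed at a fixed frequency. Under explicit conditions on the coefficients, the transition density is shown to be smooth in the drift, diffusion and jump parameters and to have finite Fisher information. The jumps may have infinite variation and infinite variance, the noise may be degenerate, and the Feller condition is not assumed. For subcritical identifiable models we prove local asymptotic normality and the asymptotic normality and efficiency of the exact maximum likelihood estimator. The results apply to multi-type continuous-state branching processes with immigration, to affine jump-diffusions and to stochastic volatility models with stable jumps. The proof differentiates the Riccati equations in an algebra of measures and uses no lower bound for the density.
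\end{quote}

\section{Introduction}

The \textit{stable Cox--Ingersoll--Ross model} (SCIR-model) is the positive solution of
\begin{equation}\label{scir}
dX_t=(a-bX_t)dt+\sigma X_{t-}^{1/\alpha}dZ_t,
\end{equation}
where $Z$ is a spectrally positive stable process of index $1<\alpha\le2$. It is one of the \textit{affine processes} characterized by Duffie et al.\ (2003). These are Markov processes on $D=\R_+^m\times\R^{d-m}$ whose transition semigroup satisfies
\begin{equation}\label{aff}
\int_De^{\la u,y\ra}P_t(x,dy)=\exp\{\phi_t(u)+\la x,\psi_t(u)\ra\},
\end{equation}
where
\begin{equation}\label{ric}
\frac{d\phi_t}{dt}=R_0(\psi_t),\quad \frac{d\psi^k_t}{dt}=R_k(\psi_t)\quad(1\le k\le d),\qquad\phi_0=0,\quad\psi_0(u)=u.
\end{equation}
The \textit{mechanisms} $R=(R_0,\dots,R_d)$ are of L\'evy--Khintchine form. For $m=d$ one obtains the multi-type continuous-state branching processes with immigration (CBI-processes). The class also contains the jump-diffusions of Duffie et al.\ (2000), which underlie many models of interest rates, credit risk and volatility.

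Suppose that $R$ depends on a parameter $\theta\in\Theta$ and that we observe $X_0,X_1,\dots,X_n$. Any other mesh $\Delta$ is covered by replacing $R$ with $\Delta R$. If $P_1(x,dy)=f_\theta(x,y)dy$, a \textit{maximum likelihood estimator} (MLE) is a measurable maximizer $\hat\theta_n$ of
\begin{equation}\label{lik}
\theta\mapsto\prod_{k=1}^nf_\theta(X_{k-1},X_k).
\end{equation}

Li and Ma (2013) estimated the drift of (\ref{scir}) by conditional least squares. Their best rate is $n^{(\alpha-1)/\alpha}$, with a stable limit, and they estimated $\sigma$ from high frequency data with $\alpha$ known. Likelihood methods for such models have since been developed for continuous or high frequency observations; see Barczy et al.\ (2019), Ben Alaya et al.\ (2019) and Bayraktar and Cl\'ement (2023). At a fixed frequency, the MLE is the benchmark for the estimators of Singleton (2001) and Carrasco et al.\ (2007), and the target of the approximations of Filipovi\'c et al.\ (2013) and Li and Chen (2016). Its good behavior, however, is usually obtained from assumptions on the unknown function $f_\theta$. What has been derived from the coefficients is mainly ergodicity and smoothness in the space variables; see Zhang and Glynn (2018), Jin et al.\ (2020) and Friesen et al.\ (2020a, 2020b). The closest statistical result known to us is that of Ivanenko and Kulik (2013). They proved local asymptotic normality for one drift parameter of a scalar equation with additive L\'evy noise having more than four moments.

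The purpose of this paper is to establish the likelihood theory for affine processes with jumps under conditions on $R$. We assume that $R$ is smooth in $\theta$, that the constant drift points into $D$, and that the noise satisfies a non-degeneracy condition of Kalman type. The jumps of the positive coordinates need a moment of order greater than two. A moment of order greater than one suffices if the branching noise is itself non-degenerate, the types feed each other, and the real coordinates do not enter the drift. The precise hypotheses are Conditions~\ref{c1}--\ref{c3}. We prove that, at every subcritical and identifiable interior point $\theta_0$, the Fisher information $\mathcal I$ is finite and invertible, the model is locally asymptotically normal, and
\begin{equation}\label{main}
\sqrt n(\hat\theta_n-\theta_0)\overset{\rm d}{\longrightarrow}N(0,\mathcal I^{-1}).
\end{equation}
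No regular estimator does better; see Theorems~\ref{tlan} and~\ref{tmle}. All parameters are estimated jointly, including indices of stability.

For jump-diffusions with finitely many jumps, the non-degeneracy condition reduces to a rank condition without which there is no density at all. For models with one positive factor, such as (\ref{scir}) or the alpha-Heston model of Jiao et al.\ (2021), identifiability from the observations follows from identifiability of $R$. With several factors it remains a hypothesis, which we verify for small fixed $\Delta$. We assume throughout that the whole state is observed.

The difficulty is that $f_\theta$ is not explicit, may be unbounded at $\partial D$, and may vanish on a set that moves with $\theta$. We therefore never estimate $\log f_\theta$. We bound the derivatives of $f_\theta$ in $L^1$ by solving the differentiated equations (\ref{ric}) in an algebra of measures. Positivity then bounds the Fisher information through the inequality of Glaeser (1963). For the related use of threefold convolutions in location models, see Bobkov et al.\ (2014). Two other ideas are borrowed. Differential inequalities for $\Re\psi_t$ were used by Filipovi\'c et al.\ (2013) and Friesen et al.\ (2020a). Regularity is extracted from a short final time step as in Debussche and Fournier (2013).

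Section 2 treats the spatial regularity and ergodicity of the process. Section 3 contains the main estimates on the dependence on $\theta$. The Fisher information and identifiability are studied in Section 4, and the limit theorems and examples are given in Section 5.

\medskip
\textbf{Notation.} Let $I=\{1,\dots,m\}$, $J=\{m+1,\dots,d\}$, $|x|=\sum_k|x_k|$ and $[x]=1+|x|$. The form $\la\cdot,\cdot\ra$ is bilinear. Let $\U=\{u\in\mathbb C^d:\Re u_I\le0,\ \Re u_J=0\}$ and $\U_\rho=\{u\in\U:\Re u_i\le-1/\rho\text{ for }i\in I\}$. The \textit{transform} of a measure $\sigma$ on $D$ is $u\mapsto\int e^{\la u,y\ra}\sigma(dy)$. An \textit{exponent} is the logarithm of the transform of an infinitely divisible law on $D$. We write $\nabla$ for the gradient in $\theta$ and $\partial$ for the derivative in $\theta$ along a unit vector, while $\partial_k$ refers to the $k$th coordinate of $u$ or $y$. Positive constants $c,C$ may change from line to line. Time variables lie in $[0,1]$ unless stated otherwise.

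\section{Affine processes and ergodicity}

For $z\in D$ and $0\le i\le m$, let $z^{(i)}$ be obtained from $z$ by setting the coordinates in $I\setminus\{i\}$ to zero. We take $R_j(u)=\la b_j,u\ra$ for $j\in J$ and
\begin{equation}\label{mech}
R_i(u)=\la u,A_iu\ra+\la b_i,u\ra+\int_D\big(e^{\la u,z\ra}-1-\la u,z^{(i)}\ra\big)\mu_i(dz),\qquad0\le i\le m.
\end{equation}
Here $A_i$ is positive semi-definite and its rows and columns indexed by $I\setminus\{i\}$ vanish. Further, $b_{ik}\ge0$ for $k\in I\setminus\{i\}$, and $b_{jk}=0$ for $j\in J$, $k\in I$. Let $\Theta$ be a compact subset of a bounded open set $O$ in a Euclidean space. The coefficients depend on $\theta\in O$, and constants are uniform in $\theta$. Put $\zeta(z)=[z]/[z_I]$.

\begin{condition}\label{c1}
The functions $A_i$ and $b_k$ have bounded derivatives of all orders. We have $\mu_i(dz)=q_i(\theta,z)\nu_i(dz)$, where $q_i>0$ is $C^\infty$ in $\theta$. For some $\beta>1$ and all $k,l\ge0$,
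\[
\int_D\sup_\theta|\nabla^kq_i(\theta,z)|\Big\{\big(|z|^2+|z-z^{(i)}|\big)1_{\{|z|\le1\}}+|z|^\beta\zeta(z)^l1_{\{|z|>1\}}\Big\}\nu_i(dz)<\infty.
\]
\end{condition}

For CBI-processes $\zeta=1$, so the large jumps need only a moment of order $\beta$. By Theorem~2.7 and Lemma~9.2 of Duffie et al.\ (2003), there is a conservative Feller process satisfying (\ref{aff}) and (\ref{ric}) on $\U$. We denote its generator by $L$. The same holds with $R_0$ replaced by $\eps R_0$ for $\eps\ge0$. Hence $\phi_t$ and $\la z,\psi_t\ra$, $z\in D$, are exponents.

\begin{condition}\label{c2}
(a) For $i\in I$ we have $b_{0i}\ge c$, and the entry $(A_i)_{ii}$ either vanishes on $O$ or is at least $c$ on $O$.

(b) For each $\theta$ there is a subspace $V\subset\R^d$, with orthogonal projection $\Pi$, such that $A_i\R^d\subset V$ and $\mu_i(D\setminus V)\le C$ for $i\in I$. Define the matrix $B$ by $(Bu)_j=R_j(u)$ for $j\in J$ and
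\[
R_i(u)=(Bu)_i+\la u,A_iu\ra+\int_D\big(e^{\la u,z\ra}-1-\la u,z\ra1_V(z)\big)\mu_i(dz),\qquad i\in I.
\]
For some $0<\kappa\le1$ and all $\xi\in\R^d$,
\begin{gather}
\sum_{k=0}^{d-1}|\Pi B^k\xi|\ge c|\xi|,\label{kal}\\
|\Pi\xi|^\kappa+\sum_{i\in I}\int_D1\wedge\la\xi,z\ra^2\,\mu_i(dz)\le C\Big(1-\sum_{i=0}^m\Re R_i(\ii\xi)\Big).\label{act}
\end{gather}
\end{condition}

Thus the noise is active in the directions of $V$, and the drift spreads it to the others. We call $j\in J$ \textit{passive} if $b_j=0$ on $O$; a log-price is the typical example. Then $\psi^j_t(u)=u_j$, and $x_j$ acts on $P_t(x,\cdot)$ by translation. Let $\bar x$ denote the vector of the remaining coordinates.

\begin{condition}\label{c3}
One of the following holds:

(a) $\beta>2$;

(b) every $j\in J$ is passive, $b_{ik}\ge c$ for distinct $i,k\in I$, and (\ref{act}) holds with $V=\R^d$ and with $R_0$ omitted from the sum.
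\end{condition}

These three conditions are assumed from now on. They are preserved when $R$, or $R_0$ alone, is multiplied by a positive constant. After decreasing $\beta$, we fix $\gamma$ with
\[
2\gamma<\beta<3\gamma,
\]
where $\gamma=1$ in case (a) and $1/2<\gamma<3/4$ in case (b). Let $G=\{i\in I:(A_i)_{ii}>0\}$ and $N=\{1,\dots,d\}\setminus G$.

Write $\psi_s(u)=-v(s)+\ii w(s)$ and $v_0(s)=-\Re\phi_s(u)$, and put
\[
\Gamma_i=\Gamma_i(v,w)=\la w,A_iw\ra+\int_De^{-\la v,z\ra}(1-\cos\la w,z\ra)\mu_i(dz).
\]
Since $\Re R_i(-v+\ii w)=R_i(-v)-\Gamma_i$, we have
\begin{equation}\label{real}
v_0'\ge\Gamma_0+c|v|,\qquad v_i'\ge\Gamma_i+\sum_{k\in I\setminus\{i\}}b_{ik}v_k-C(v_i+v_i^2),\quad i\in I.
\end{equation}
In particular $(1/v_i)'\le C(1+1/v_i)$ when $v_i>0$, so
\begin{equation}\label{low}
v_i(t)\ge\frac{cv_i(r)}{1+(t-r)v_i(r)},\qquad r\le t.
\end{equation}
For distinct $i,k\in I$ we also have
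\begin{equation}\label{jac}
\partial_iR_i(u)=b_{ii}+2(A_iu)_i+\int z_i(e^{\la u,z\ra}-1)\mu_i(dz),\qquad
\partial_kR_i(u)=b_{ik}+\int z_ke^{\la u,z\ra}\mu_i(dz).
\end{equation}
Hence $\partial_iR_i-b_{ii}$ is an exponent, and $\partial_kR_i$ is the transform of a measure of mass at most $C$.

\begin{lemma}\label{lbasic}
{\rm(i)} We have $|\psi_s(u)|\le C(|u|+|u|^2)$ on $\U$. On each $\U_\rho$, the functions $\phi_s$ and $\psi_s$ are smooth in $(\theta,\Im u)$, with derivatives of polynomial growth in $u$.

{\rm(ii)} We have $\E_x|X_s|^\beta\le C[x]^\beta$, also when $R_0$ is replaced by $\eps R_0$ with $0\le\eps\le1$.
\end{lemma}

\begin{proof}
(i) The matrix $(\partial_kR_i)_{i,k\in I}$ has bounded off-diagonal entries, and the real parts of its diagonal entries are bounded above. A linear system $y'=My+g$ with such a matrix satisfies $|y_s|\le C(|y_0|+\int_0^s|g|)$. The first claim follows on writing
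\[
R_i(u)=R_i(0,u_J)+\sum_{k\in I}u_k\int_0^1\partial_kR_i(tu_I,u_J)dt.
\]
By (\ref{low}), $\psi_s$ maps $\U_\rho$ into $\U_{C\rho}$. There all derivatives of $R$ grow polynomially, by Condition~\ref{c1}. Differentiating (\ref{ric}) gives the second claim by induction.

(ii) Let $F(x)=(1+\la x,Hx\ra)^{\beta/2}$ with $H$ positive definite. Let $M$ be the matrix with entries $M_{ki}=\partial_kR_i(0)$. Taylor's formula gives
\begin{equation}\label{lya}
LF(x)=\la Mx,\operatorname{grad}F(x)\ra+O\big([x]^{1\vee(\beta-1)}\big).
\end{equation}
Thus $LF\le CF$, and we conclude by localization and Gronwall's inequality.
\end{proof}

The second part of the next result is a condition of the type introduced by Hartman and Wintner (1942).

\begin{proposition}\label{pfour}
Let $u=\ii\xi$.

{\rm(i)} There is $K$ such that $v_0(h)+|v(h)|\ge c/h$ whenever $0<h\le1/2$ and $|\xi|\ge h^{-K}$.

{\rm(ii)} As $|\xi_N|\to\infty$, we have $v_0(1)/\log|\xi_N|\to\infty$ uniformly in $\xi_G$ and $\theta$.
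\end{proposition}

\begin{proof}
Put $W=1+|v|+\sum_{i=0}^m\Gamma_i^{1/2}$. Splitting the jumps at $|z|=1/[v]$ gives $\Gamma_i(0,w)\le e\Gamma_i(v,w)+C[v]^2$. So (\ref{act}) yields
\begin{equation}\label{W1}
|\Pi w|^\kappa+\sum_{i\in I}\int p(z)^2\mu_i(dz)\le CW^2,\qquad p(z):=1\wedge(\la v,z\ra+|\la w,z\ra|).
\end{equation}
For $i\in I$,
\[
w_i'=\la b_i,w\ra-2v_i(A_iw)_i+\int\big(e^{-\la v,z\ra}\sin\la w,z\ra-\la w,z^{(i)}\ra\big)\mu_i(dz),
\]
and $|e^{-\la v,z\ra}\sin\la w,z\ra-\la w,z\ra|\le C|\la w,z\ra|p(z)$. Apply the Cauchy--Schwarz inequality to the jumps in $V$ with $|z|\le1$. We obtain
\begin{equation}\label{W2}
|w'-Bw|\le C(W|\Pi w|+1),
\end{equation}
where the term $1$ can be dropped if $V=\R^d$. If $i\notin G$, then $(A_iw)_i=0$ and the integrand is at most $C(|w_N||z|p(z)+|w||z-z^{(i)}|)$. Splitting at a small value of $|z|$ gives the first inequality below, for every $\eta>0$. The second follows from $(A_iw)_i^2\le(A_i)_{ii}\Gamma_i$.
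\begin{equation}\label{W3}
|w_N'|\le\eta W|w_N|+C_\eta|w|,\qquad|w_G|\le C\Big(\sum_{i\in I}\Gamma_i^{1/2}+|w_J|\Big).
\end{equation}

We claim that, for some $K$ and all $h\le1/2$,
\begin{equation}\label{claim}
v_0\vee|v|\le1/h\ \text{ on }[r,r+h]\quad\Longrightarrow\quad|w(r)|<h^{-K}.
\end{equation}
Indeed, (\ref{real}) gives $\int_r^{r+h}W^2\le C/h$. Let $Q$ be the maximum of $|w|$ on the interval and let $Q_1=1+Q^{1-\kappa/2}/h$. By (\ref{W1}) we have $|\Pi w|\le CQ^{1-\kappa/2}W$. Then (\ref{W2}) gives
\[
|w(r+t)-e^{tB}w(r)|\le CQ_1\quad(t\le h),\qquad\int_0^h|\Pi e^{tB}w(r)|dt\le CQ_1.
\]
By (\ref{kal}) and Taylor's formula, the integral is at least $ch^d|w(r)|$. Hence $Q\le Ch^{-d}Q_1$, which proves (\ref{claim}). Part (i) follows from (\ref{claim}) with $r=0$, from (\ref{low}) and from the monotonicity of $v_0$.

For (ii), let $\ell=1+v_0(1)$. By (\ref{real}), $\int_0^1(|v|+\Gamma_0)\le C\ell$. Choose $t\in[1/2,1]$ with $|v(t)|\le C\ell$. Dividing (\ref{real}) by $1+v_i$ gives $\int_0^t\Gamma_i/(1+v_i)\le C\ell$. Since $\Gamma_i^{1/2}\le\Gamma_i/(1+v_i)+1+v_i$, we get $\int_0^{1/2}W\le C\ell$.

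Let $h=c_1/\ell$ with $c_1$ small. Some interval $[r,r+2h]\subset[0,1/2]$ satisfies $\int_r^{r+2h}|v|\le Cc_1$. By (\ref{low}), this forces $|v|\le1/h$ on $[r,r+h]$. Hence $|w(r)|\le C\ell^K$ by (\ref{claim}). Finally, (\ref{W3}) gives $|w_N'|\le(\eta W+C_\eta)(C_\eta+|w_N|)$ after enlarging $C_\eta$. Integrating over $[0,r]$, we obtain
\[
\log[\xi_N]\le C\eta\ell+K\log\ell+C_\eta.
\]
As $\eta$ is arbitrary, (ii) follows.
\end{proof}

Let $\chi_\lambda$ be the kernel on $\R^d$ with Fourier transform $\hat\chi(\xi/\lambda)$. Here $\hat\chi$ is smooth, equals one for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. If the Fourier transform of a measure $\sigma$ is supported in $\{|\xi|\le\lambda\}$, then $\sigma$ has a density bounded by $C\lambda^d\sup|\hat\sigma|$. Hence
\begin{equation}\label{int}
\|\sigma\|_{\rm var}\le C(r\lambda)^d\sup|\hat\sigma|+r^{-1}\int|y|\,|\sigma|(dy),\qquad r>0.
\end{equation}

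\begin{theorem}\label{treg}
For $0<\eps\le1$, the law with transform $e^{\eps\phi_1}$ has a density $g$. There are $C$ and $\delta\in(0,1)$, depending on $\eps$, such that
\[
\|g(\cdot-y)-g\|_{L^1(\R^d)}\le C|y|^\delta\quad(y\in\R^d),\qquad\|\partial_jg\|_{L^1(\R^d)}\le C\quad(j\in N).
\]
In particular, $P_t(x,\cdot)$ is absolutely continuous for all $t>0$ and $x\in D$.
\end{theorem}

\begin{proof}
The law in question, say $\sigma$, is that of $X_1$ when $X_0=0$ and $R_0$ is replaced by $\eps R_0$. For large $\lambda$, let $h=\lambda^{-1/K}$ and $A=\{X_{1-h}^i\ge\sqrt h\text{ for all }i\in I\}$. By (\ref{real}) and (\ref{low}),
\[
\P(A^c)\le e\sum_{i\in I}\E\exp\{-X^i_{1-h}/\sqrt h\}\le C\exp\Big\{-c\eps\int_0^{1/2}\frac{ds}{\sqrt h+s}\Big\}\le Ch^{c\eps}.
\]
For $|\xi|\ge\lambda$, the Markov property and Proposition~\ref{pfour}(i) give
\[
|\E[e^{\ii\la\xi,X_1\ra};A]|\le\exp\{-\eps v_0(h)-\sqrt h|v(h)|\}\le\exp\{-c\eps h^{-1/2}\}.
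\]
Apply (\ref{int}) with $r=\lambda$ to the part of $(\chi_{2\lambda}-\chi_\lambda)*\sigma$ coming from $A$. We get $\|(\chi_{2\lambda}-\chi_\lambda)*\sigma\|_{\rm var}\le C\lambda^{-\delta}$. Summing over dyadic $\lambda$, with Bernstein's inequality, gives the density and the first estimate.

Let $\chi^N_\lambda$ be the analogous kernel in the variables $y_N$. Put $g_\lambda=(\chi_{2\lambda}^N-\chi_\lambda^N)*g$ and $\lambda'=\lambda^{2/\delta}$. The first estimate gives $\|g_\lambda-\chi_{\lambda'}*g_\lambda\|_{L^1}\le C\lambda^{-2}$. Proposition~\ref{pfour}(ii) and (\ref{int}) with $r=\lambda^2$ give $\|\chi_{\lambda'}*g_\lambda\|_{L^1}\le C\lambda^{-2}$. Thus $\|\partial_jg_\lambda\|_{L^1}\le C/\lambda$ for $j\in N$, which is summable over dyadic $\lambda$. The last assertion follows by replacing $R$ with $tR$.
\end{proof}

The process $\bar X$ is itself affine. We call $\theta$ \textit{subcritical} if all eigenvalues of $(\partial_kR_i(0))$, restricted to the non-passive indices, have negative real parts. By Theorem~2.7 of Jin et al.\ (2020), this and a logarithmic moment of $\mu_0$ imply that $\bar X_t$ converges in law, as $t\to\infty$, to a stationary distribution $\pi$ independent of $X_0$.

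\begin{theorem}\label{terg}
Let $\theta$ be subcritical and $x\in D$. Then $\pi$ is absolutely continuous and has a finite moment of order $\beta$, and $\sup_{t\ge0}\E_x|\bar X_t|^\beta<\infty$. If $F(\bar X_0,X_1-X_0)$ is integrable when $\bar X_0$ has law $\pi$, then $n^{-1}\sum_{k=1}^nF(\bar X_{k-1},X_k-X_{k-1})$ converges $\P_x$-a.s.\ to its stationary mean.
\end{theorem}

\begin{proof}
Apply (\ref{lya}) to $\bar X$, with $HM+M^{\top}H=-\mathrm{Id}$. Then $LF\le C-cF$, which gives the moment bounds. For $t\ge1$, the function $\phi_t-\phi_1=\phi_{t-1}\circ\psi_1$ is an exponent. So the law of $\bar X_t$ is the convolution of a fixed absolutely continuous law, that of $\bar X_1$ under $\P_0$, with a weakly convergent family. It therefore converges in total variation, and $\pi$ is absolutely continuous. The stationary chain $(\bar X_{k-1},X_k-X_{k-1})$ is then ergodic. Birkhoff's theorem transfers to $\P_x$ by the convergence in total variation.
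\end{proof}

\section{Regularity in the parameters}

Fix $\rho\ge1$ and evaluate functions of $u$ at $u=-\rho^{-1}1_I+\ii\xi$, $\xi\in\R^d$. Let $\|F\|$ be the total variation of the measure whose Fourier transform is the resulting function of $\xi$. If $F$ is the transform of a measure $\sigma$ on $D$, then
\[
\|F\|=\int_De^{-|y_I|/\rho}|\sigma|(dy).
\]
This norm is submultiplicative and satisfies Minkowski's integral inequality. Put $\|F\|_\eps=\|Fe^{\eps\phi_1}\|$. We write
\[
F=\O(a)\quad\text{if}\quad\|F\|_\eps\le C_\eps a\ \text{ for every }0<\eps\le1,
\]
where $C_\eps$ does not depend on $\theta$, $\rho$, the time variables or the space variables. Since $\|FF'\|_{2\eps}\le\|F\|_\eps\|F'\|_\eps$, we have $\O(a)\O(a')=\O(aa')$. By Theorem~\ref{treg},
\begin{equation}\label{mult}
u_j=\O(1)\quad(j\in N),\qquad\|e^{\la u,y\ra}-1\|_\eps\le C(1\wedge|y|^\delta)\quad(y\in D).
\end{equation}
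Let $T_s(z)=\exp\la z,\psi_s\ra$ for $z\in D$. This is the transform of a probability on $D$, and (\ref{low}) gives
\begin{equation}\label{T}
\|T_s(z)\|\le e^{-c|z_I|/\rho}.
\end{equation}
Consequently, if $F$ is the transform of a measure of total variation $a$, then $\|F(\psi_s)\|\le a$.

\begin{lemma}\label{lpsi}
For $0<s\le1$ the following hold.

{\rm(i)} For $l\in N$ we have $\psi_s^l=\O(1)$. For every $l$ we have $\|\psi_s^l\|_\eps\le Cs^{\delta-1}$ and $\psi_s^l=\sum_ku_k\O(1)$.

{\rm(ii)} For $l\in G$ we have $\psi_s^l=\omega_s^l+\O(1)$, where $\|\omega_s^l\|\le C/s$.

{\rm(iii)} For $l\in I$ and $z>0$ we have $\psi_s^le^{z\psi_s^l}=\O(1+(zs)^{-1/2})$.

\noindent These bounds also hold for $\rho=\infty$.
\end{lemma}

\begin{proof}
For $l\in J$, the function $\psi_s^l$ is linear in $u_J$ and (i) is clear. Let $l\in I$. By Lemma~\ref{lbasic}, the exponent $\psi_s^l$ is bounded on bounded sets and its law has a bounded first moment. Hence
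\begin{equation}\label{LK}
\psi_s^l(u)=\la u_J,au_J\ra+\la p,u\ra+\int_D\big(e^{\la u,y\ra}-1-\la u_J,y_J\ra\big)\Lambda(dy),
\end{equation}
where $p\in D$ and $|a|+|p|+\int(|y_I|+|y|\wedge|y|^2)\Lambda(dy)\le C$. The integrand equals
\[
\la u_I,y_I\ra\int_0^1e^{\la u_J,y_J\ra+t\la u_I,y_I\ra}dt+\la u_J,y_J\ra\int_0^1(e^{t\la u_J,y_J\ra}-1)dt.
\]
The last integral is $\O(1\wedge|y|)$, so $\psi_s^l=\sum_ku_k\O(1)$.

Take $u=-\lambda1_G$. Then $v_i'\le-c1_G(i)v_i^2+C|v|$ for $i\in I$. This cooperative system has the supersolution $C\lambda1_G(i)/(1+s\lambda)+y(s)$, where $y'=C(\lambda/(1+s\lambda)+y)$ and $y(0)=0$, with suitable constants. Hence $v_l(s)\le C1_G(l)/s+C\log(1+\lambda)$. It follows that $p_G=0$ and
\begin{equation}\label{tail}
\Lambda(|y_G|>t)\le C\min\{1/t,\ 1_G(l)/s+\log(2/t)\},\qquad0<t\le1.
\end{equation}
Now write the integrand of (\ref{LK}) as
\[
(e^{\la u_G,y_G\ra}-1)e^{\la u_N,y_N\ra}+\big(e^{\la u_N,y_N\ra}-1-\la u_J,y_J\ra\big).
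\]
The second term is $\O(|y_I|+|y|\wedge|y|^2)$. By (\ref{mult}),
\begin{equation}\label{LKb}
\|\psi_s^l\|_\eps\le C+C\int1\wedge|y_G|^\delta\,\Lambda(dy).
\end{equation}
Together with (\ref{tail}), this proves (i).

For $l\in G$, let $D_*=\{|y_G|>e^{-1/s}\}$ and $\omega_s^l=\int_{D_*}(e^{\la u,y\ra}-1)\Lambda(dy)$. By (\ref{tail}), $\Lambda(D_*)\le C/s$. By (\ref{ric}), $|\psi_s^l(u)|\le Cs$ when $u_I=0$ and $|u|\le1$. Hence $\int1\wedge|y_J|^2\Lambda(dy)\le Cs$, and the Cauchy--Schwarz inequality gives $\int_{D_*}|y_J|\Lambda(dy)\le C$. Thus $\psi_s^l-\omega_s^l$ is an exponent of the form (\ref{LK}) with bounded characteristics. The bound (\ref{LKb}) applies to it, and (\ref{tail}) shows that it is $\O(1)$. This proves (ii).

Let $Y$ be a Poisson variable with mean $z\Lambda(D_*)$. Differentiating the compound Poisson series in $z$ gives
\[
\|\omega_s^le^{z\omega_s^l}\|\le z^{-1}\E|Y-\E Y|\le C(zs)^{-1/2}.
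\]
This gives (iii) for $l\in G$; for $l\in N$ use (i) and (\ref{T}). All the estimates used are estimates of total variation, so they hold for $\rho=\infty$.
\end{proof}

We use $\L_s$ for any function of the form $\sum_{l=1}^d\psi_s^l\O(1)$, and $\K_s$ for any function of the form $\int_0^s\L_rdr$. Both classes are stable under multiplication by $\O(1)$. Lemma~\ref{lpsi} gives
\[
s\psi_s^l=\O(1),\qquad\K_s=\O(1).
\]
For fixed $i$, write $z'=z^{(i)}$ and $z''=z-z'$. We shall use the identity
\begin{equation}\label{split}
e^{\la u,z\ra}-1-\la u,z'\ra=\la u,z'\ra^2\int_0^1(1-t)e^{t\la u,z'\ra}dt+\la u,z''\ra\int_0^1e^{\la u,z'+tz''\ra}dt.
\end{equation}
Note that $\la u,z'\ra$ involves only $u_i$ and $u_J$.

The next lemma shows that the linearized Riccati equation absorbs the singular term $(\psi_s^i)^2$.

\begin{lemma}\label{llin}
Let $y_0=0$ and
\begin{equation}\label{lin}
\frac{dy^i_s}{ds}=\sum_{k\in I}\partial_kR_i(\psi_s)y_s^k+g_s^i,\qquad i\in I.
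\end{equation}
If $g_s^i=(\psi_s^i)^2\O(1)+\L_s$ for all $i$, then $y_s^i=s(\psi_s^i)^2\O(1)+\K_s$. If $g_s=\O(1)$, then $y_s=\O(1)$.
\end{lemma}

\begin{proof}
Let $E_i(r,s)=\exp\{\frac12\int_r^s\partial_iR_i(\psi_t)dt\}$. By (\ref{jac}), the function $\partial_iR_i(\psi_t)-b_{ii}$ is an exponent. Hence $\|E_i(r,s)\|\le C$.

Let $i\in G$ and consider $R_i(u)-\frac12u_i\partial_iR_i(u)$. Its diffusion part is $\sum_{j\in J}u_j(A_iu)_j$. For the jumps with $|z|\le\eta$, use (\ref{split}). For the other jumps, and for the factor $e^{\la u,z\ra}-1$ in (\ref{jac}), use
\[
e^{\la u,z\ra}-1=\la u,z\ra\int_0^1e^{t\la u,z\ra}dt.
\]
We obtain
\[
R_i(\psi_s)-\tfrac12\psi_s^i\partial_iR_i(\psi_s)=\psi_s^i\sum_{l\in G}\psi_s^lF_l(\psi_s)+\L_s,
\]
where $F_l$ is the transform of a measure of total variation at most $\int_{|z|\le\eta}|z|^2\mu_i(dz)$. Put $a_s=\sum_{l\in G}\omega_s^lF_l(\psi_s)$, and fix $\eta$ so small that $\|a_s\|\le1/(4s)$. By Lemma~\ref{lpsi}(ii),
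\[
\frac{d\psi^i_s}{ds}=\Big(\frac12\partial_iR_i(\psi_s)+a_s\Big)\psi_s^i+\L_s.
\]
Variation of constants gives
\[
E_i(r,s)\psi_r^i=e^{-\int_r^sa}\psi_s^i-\int_r^sE_i(t,s)e^{-\int_r^ta}\L_tdt=(s/r)^{1/4}\big(\psi_s^i\O(1)+\K_s\big).
\]
We square this identity and use $\int_0^s(s/r)^{1/2}dr=2s$. In the first case of the lemma this yields
\[
\bar y_s^i:=\int_0^sE_i(r,s)^2g_r^idr=s(\psi_s^i)^2\O(1)+\K_s.
\]
For $i\notin G$ the same conclusion is immediate, because $g_s^i=\L_s$. In the second case $\bar y_s=\O(1)$.

Finally,
\[
y_s^i=\bar y_s^i+\sum_{k\ne i}\int_0^sE_i(r,s)^2\partial_kR_i(\psi_r)y_r^kdr,
\]
and the kernels have bounded norm $\|\cdot\|$. The Neumann series therefore gives $y_s=\bar y_s+\int_0^s\O(1)\bar y_rdr$. In the first case the integral is of the form $\K_s$, since $r(\psi_r^k)^2=\psi_r^k\O(1)$. In the second it is $\O(1)$.
\end{proof}

A change of drift moves a population of size $z$ by an amount of order $z$. When the variance is infinite, we must use the fact that this population fluctuates on a scale of at least $\sqrt z$. The next two lemmas do this uniformly in time.

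\begin{lemma}\label{lspread}
Assume Condition~\ref{c3}(b) and let $u=\ii\xi$. There is $\eta_0>0$ such that, for $i\in I$,
\[
v_i(s)\ge cs^2(1\wedge|\xi|^2)\ \text{ for all }\xi,\qquad v_i(s)\ge c(1\wedge s^2|\xi|^2)\ \text{ if }|\xi_N|\le\eta_0|\xi|.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_{k\in I}\Gamma_k$. In (\ref{W1}) and (\ref{W2}) we may now take $W=1+|v|+\Gamma^{1/2}$, and we have $|w'|\le CW|w|$. We may assume that $p:=v_i(s)$ is smaller than a small constant.

By (\ref{low}), $v_i\le Cp$ on $[0,s]$. Since $b_{ik}\ge c$, (\ref{real}) gives $\int_0^s|v|\le Cp$. Applying (\ref{real}) to each $k\in I$, we then get $v_k(t)\ge c(v_k(r)+\int_r^t\Gamma_k)$ for $r\le t\le s$. Averaging over $t\in[s/2,s]$ gives
\begin{equation}\label{av}
\sup_{r\le s/2}|v(r)|+\int_0^{s/2}\Gamma\le Cp/s.
\end{equation}
Thus $\int_0^{c_1s}W\le c_1+C\sqrt p$. For small $c_1$ and $p$, it follows that $|w-\xi|\le\eta_0|\xi|$ on $[0,c_1s]$.

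If $|\xi_N|\le\eta_0|\xi|$ and $\eta_0$ is small, (\ref{W3}) gives $\Gamma\ge c|\xi|^2$ on this interval. Then (\ref{av}) proves the second bound. For the first, we may assume $p\le s$, so that $|v|\le C$ on the interval. By (\ref{W1}), $\Gamma(v,kw)\ge1$ once $|kw|\ge C$. Also $\Gamma(v,kw)\le k^2\Gamma(v,w)$ for integers $k$. Hence $\Gamma\ge c(1\wedge|\xi|^2)$, and we use (\ref{av}) again.
\end{proof}

\begin{lemma}\label{lgain}
Assume Condition~\ref{c3}(b). Then $\la z,\partial\psi_s\ra T_s(z)=\O([z]^\gamma)$ for $z\in D$.
\end{lemma}

\begin{proof}
Here $\partial\psi^j_s=0$ for $j\in J$. The vector $(\partial\psi_s^i)_{i\in I}$ solves (\ref{lin}) with $g_s^i=(\partial R_i)(\psi_s)$. By (\ref{split}) for the small jumps and a first order expansion for the large ones, $g_s^i=(\psi_s^i)^2\O(1)+\L_s$. Hence
\[
\partial\psi_s^i=s(\psi_s^i)^2\O(1)+\K_s.
\]
It suffices to prove $z\,\partial\psi_s^i\,e^{z\psi_s^i}=\O((1+z)^\gamma)$ for scalar $z>0$. For bounded $z$ this follows from Lemma~\ref{lpsi}(iii), so let $z$ be large.

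Fix $\eps$ and the corresponding $\delta$, and suppose first that $s\ge z^{-1/\delta}$. Put $\eta=\gamma-1/2$ and $\lambda=z^{\gamma-1}/s$. Let $\sigma$ be the law with transform $e^{z\psi_s^i+\eps\phi_1}$. Consider frequencies $|\xi|\ge\lambda$. If $|\xi|\le z^{\eta/2}$ or $|\xi_N|\le\eta_0|\xi|$, Lemma~\ref{lspread} gives $zv_i(s)\ge cz^\eta$. Otherwise $|\xi_N|\ge\eta_0z^{\eta/2}$ and Proposition~\ref{pfour}(ii) applies. In all cases,
\[
\sup_{|\xi|\ge\lambda}|\hat\sigma(\xi)|\le C_Kz^{-K}\quad\text{for every }K.
\]
Let $\lambda'=z^{1/\delta}\ge\lambda$. Theorem~\ref{treg} gives $\|\sigma-\chi_{\lambda'}*\sigma\|_{\rm var}\le C/z$. The measure $(\chi_{\lambda'}-\chi_\lambda)*\sigma$ has absolute first moment at most $Cz$. By (\ref{int}) with $r=z^2$, its total variation is at most $C/z$. Therefore $\|\sigma-\chi_\lambda*\sigma\|_{\rm var}\le C/z$.

Each derivative of $\chi_\lambda$ of first order has $L^1$-norm $C\lambda$. Splitting $\sigma$ as above and using Lemma~\ref{lpsi}(i) with $\rho=\infty$, we get
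\begin{equation}\label{gain}
\|\psi_r^le^{z\psi_s^i}\|_{2\eps}\le C(\lambda+z^{-1}r^{\delta-1}),\qquad1\le l\le d,\quad0<r\le1.
\end{equation}
This is a bound on the total variation of a measure on $D$, so it holds for every $\rho$. Integrating over $r\le s$ gives $\|\K_se^{z\psi_s^i}\|_{3\eps}\le Cz^{\gamma-1}$. If $s<z^{-1/\delta}$, the same bound follows from $\|\K_s\|_{2\eps}\le Cs^\delta$.

It remains to consider $s(\psi_s^ie^{z\psi_s^i/2})^2$. By Lemma~\ref{lpsi}(iii) it is $\O(s+1/z)$, which suffices if $s\le z^{-1/2}$. If $s>z^{-1/2}$, one factor is $\O(1)$ by that lemma, and the other is $\O(\lambda)$ by (\ref{gain}). So the term is $\O(z^{\gamma-1})$ in both cases.
\end{proof}

\begin{theorem}\label{tsmooth}
For $\rho\ge[\bar x]$, the map $\theta\mapsto f_\theta(x,\cdot)$ is $C^\infty$ with values in $L^1(D,e^{-|y_I|/\rho}dy)$. For every $k\ge1$,
\[
\int_De^{-|y_I|/\rho}|\nabla^kf_\theta(x,y)|dy\le C_k[\bar x]^{k\gamma\wedge\beta}M_k,\qquad M_k:=\rho^{(k\gamma-\beta)^+}.
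\]
\end{theorem}

\begin{proof}
Note that $M_jM_k\le M_{j+k}$. We shall prove by induction that
\begin{equation}\label{ind}
\partial^k\psi_s^l=\O(M_k)+s(\psi_s^l)^2\O(M_k),\qquad k\ge1.
\end{equation}
This is clear for $l\in J$. We first draw two consequences, assuming (\ref{ind}) up to order $k$.

\textit{Step 1.} For $j\le k$ we claim that
\begin{equation}\label{dT}
\partial^jT_s(z)=\O\big([z]^{j\gamma\wedge\beta}\zeta(z)^jM_j\big),
\end{equation}
and that $\zeta(z)^j$ can be omitted if $[z]\le\rho$. Let $z_*=z/(j+1)$. By Fa\`a di Bruno's formula, $\partial^jT_s(z)$ is a finite sum of products
\[
T_s\big((j+1-b)z_*\big)\prod_{a=1}^b\la z,\partial^{j_a}\psi_s\ra T_s(z_*),\qquad j_1+\dots+j_b=j.
\]
By (\ref{ind}) and Lemma~\ref{lpsi}(iii), the $a$th factor is $\O([z]M_{j_a})$. If $j_a=1$, it is $\O([z]^\gamma)$; in case (b) this is Lemma~\ref{lgain}. Recall that $2\gamma\ge1$.

If $[z]\le\rho$, the $a$th factor is therefore $\O(\rho^{j_a\gamma}([z]/\rho)^{j_a\gamma\wedge\beta})$. The product is then $\O([z]^{j\gamma\wedge\beta}M_j)$. If $[z]>\rho$, the $a$th factor is $\O([z]^{j_a\gamma})$. By (\ref{T}) the product is $\O([z]^{j\gamma}e^{-c|z_I|/\rho})$. Since $[z]^pe^{-c|z_I|/\rho}\le C(\zeta(z)\rho)^p$ for $p=(j\gamma-\beta)^+$, we obtain (\ref{dT}).

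\textit{Step 2.} For $0\le i\le m$ we claim that
\begin{equation}\label{dR}
\partial^k\{R_i(\psi_s)\}=M_k\big\{(\psi_s^i)^2\O(1)+\L_s+\O(1)\big\},
\end{equation}
where the first term is absent for $i=0$. By (\ref{ind}), $\partial^j\psi_s^l=\O(M_j)+\psi_s^l\O(M_j)$ for $0\le j\le k$. This settles the drift and diffusion parts. The jumps with $|z|>1$ are handled by (\ref{dT}) and Condition~\ref{c1}. For $|z|\le1$, apply Leibniz's rule to (\ref{split}) at $u=\psi_s$. By (\ref{dT}), the $j$th derivatives of the two integrals there are $\O(M_j)$. So the result has the form (\ref{dR}) with the additional factor $|z|^2+|z''|$, which is integrable by Condition~\ref{c1}.

\textit{Step 3.} Assume (\ref{ind}) for the orders less than $k$. Then $(\partial^k\psi_s^i)_{i\in I}$ solves (\ref{lin}). The source $g_s^i$ is the chain rule expression for $\partial^k\{R_i(\psi_s)\}$ in which $\partial^k\psi_s^l$, $l\in I$, is replaced by zero. Zero satisfies the bounds used in Steps 1 and 2, so $g_s^i$ has the form (\ref{dR}). Lemma~\ref{llin} now gives (\ref{ind}) at order $k$.

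Integrating (\ref{dR}) for $i=0$ gives $\partial^k\phi_1=\O(M_k)$. We may take the passive coordinates of $x$ to be zero. By (\ref{dT}),
\[
\partial^k\{e^{\phi_1}T_1(x)\}=e^{\phi_1}\O\big([x]^{k\gamma\wedge\beta}M_k\big).
\]
Taking $\eps=1$ in the definition of $\O$ bounds the norm $\|\cdot\|$ of the left-hand side. Mixed derivatives are obtained by polarization. By Taylor's formula, $P_1(x,\cdot)$ is $C^\infty$ in $\theta$ for this norm. Its derivatives are absolutely continuous, since the absolutely continuous measures form a closed subspace.
\end{proof}

By Fubini's theorem and Sobolev's embedding, $y\mapsto f_\cdot(x,y)$ is locally integrable with values in $C^k$ of any closed ball in $O$. Taking limits of averages over dyadic cubes, we obtain a jointly measurable version which is $C^\infty$ in $\theta$ for every $(x,y)$. We choose it invariant under common translations of the passive coordinates of $x$ and $y$, and use this version in (\ref{lik}). For fixed $x$, any other version that is continuous in $\theta$ agrees with it, for all $\theta$, outside one null set of $y$.

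\section{Fisher information and identifiability}

Fix $x\in D$. Let $\rho_j=2^j[\bar x]$ and
\[
D_0=\{y:|y_I|\le\rho_0\},\qquad D_j=\{y:\rho_{j-1}<|y_I|\le\rho_j\}\quad(j\ge1).
\]
We suppress the arguments of $f_\theta(x,y)$ when no confusion can arise.

\begin{proposition}\label{pshell}
For $\theta\in\Theta$ and $j,k\ge0$,
\begin{equation}\label{shell}
\int_{D_j}\sup_{|\theta'-\theta|\le c\rho_j^{-\gamma}}|\nabla^kf_{\theta'}|\,dy\le C_k2^{-j\beta}\rho_j^{k\gamma}.
\end{equation}
The map $\theta\mapsto f_\theta(x,\cdot)$ is $C^2$ in $L^1(D)$ near $\Theta$. Moreover,
\begin{equation}\label{fish}
\int_D|\nabla^2f_\theta|dy+\int_{\{f_\theta>0\}}\frac{|\nabla f_\theta|^2}{f_\theta}dy\le C[\bar x]^{2\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Consider (\ref{shell}) first without the supremum. For $k=0$ it follows from Lemma~\ref{lbasic}(ii) and Markov's inequality. For $k\ge3$ it is Theorem~\ref{tsmooth}, because $3\gamma>\beta$. For $k=1,2$ it follows from the cases $k=0,3$ by Taylor's formula with increments of order $\rho_j^{-\gamma}$. Sobolev's inequality on a ball of radius comparable to $\rho_j^{-\gamma}$ then allows us to insert the supremum.

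Since $2\gamma<\beta$, the bounds are summable in $j$ for $k\le2$. This holds also for a slightly larger $\Theta$, which gives the $C^2$ property and the first half of (\ref{fish}).

If $F\ge0$ and $|F''|\le H$ on $[-r,r]$, then $|F'(0)|\le F(0)/t+tH/2$ for $0<t\le r$. Optimizing in $t$ gives Glaeser's inequality
\[
F'(0)^2\le CF(0)\big(H+r^{-2}F(0)\big).
\]
We apply it for $y\in D_j$ with $r=c\rho_j^{-\gamma}$, and sum (\ref{shell}) over $j$.
\end{proof}

By positivity, $\nabla f_\theta=0$ on $\{f_\theta=0\}$. We need the same property for the second derivative, although the support may depend on $\theta$.

\begin{proposition}\label{pzero}
For $\theta\in\Theta$, we have $\nabla^2f_\theta=0$ almost everywhere on $\{f_\theta=0\}$. Consequently, $\nabla f_\theta$ and $\nabla^2f_\theta$ have integral zero over $\{f_\theta>0\}$.
\end{proposition}

\begin{proof}
We first show that $\partial^2f_\theta$ vanishes a.e.\ outside the support of $P_1(x,\cdot)$. Let $\mathcal S$ consist of the finite sums of functions $y\mapsto p(y)\int e^{\la u,y\ra}\sigma(du)$ on $D$. Here $p$ is a polynomial and $\sigma$ is a complex measure on some $\U_\rho$ with all moments finite. This class contains $C_c^\infty$. By Lemma~\ref{lbasic}(i), it is stable under $P_t$, $L$ and their derivatives in $\theta$. The same lemma justifies Duhamel's formula $\partial P_t=\int_0^tP_s(\partial L)P_{t-s}ds$ on $\mathcal S$, and its derivative
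\begin{equation}\label{duh}
\partial^2P_1=\int_0^1P_s(\partial^2L)P_{1-s}ds+2\int_0^1ds\int_0^sP_r(\partial L)P_{s-r}(\partial L)P_{1-s}dr.
\end{equation}

Take $0\le F\in C_c^\infty$ with $P_1F(x)=0$. Let $F_s=P_{1-s}F$ and $Z_s=\{F_s=0\}$, so that $x\in Z_0$. For $y\in Z_r$ and $r<s$, the law $P_{s-r}(y,\cdot)$ is absolutely continuous and carried by $Z_s$. Thus $P_{s-r}$ maps functions vanishing a.e.\ on $Z_s$ to functions vanishing on $Z_r$.

Let $0<s<1$ and let $g\in\mathcal S$ vanish on $Z_s$. Its spatial derivatives vanish a.e.\ on $Z_s$. At such points, for every value of the parameter,
\[
Lg(y)=\int g(y+z)\Big(\mu_0+\sum_{i\in I}y_i\mu_i\Big)(dz).
\]
For $g=F_s$ and the given $\theta$, the left-hand side equals $-dF_s(y)/ds$. This is zero, because $t\mapsto F_t(y)$ has an interior minimum at $s$. Since $q_i>0$, we conclude that $y+z\in Z_s$ for $(\nu_0+\sum_iy_i\nu_i)$-a.e.\ $z$. Hence $(\partial L)g$ and $(\partial^2L)g$ vanish a.e.\ on $Z_s$ for every such $g$. By (\ref{duh}), $\partial^2P_1F(x)=0$, as required.

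Now let $g_\theta$ be the transition density from $x/3$ in the model with $R_0$ replaced by $R_0/3$. Then $f=g*g*g$, and
\[
\partial^2f=3\,\partial^2g*g*g+6\,\partial g*\partial g*g.
\]
The last term vanishes a.e.\ on $\{f=0\}$, because $\partial g=0$ on $\{g=0\}$. The function $g*g$ is lower semicontinuous. If $(g*g*g)(y)=0$, the open set $\{y':(g*g)(y-y')>0\}$ is null for $g(y')dy'$, and so is disjoint from its support. By the first part of the proof, $(|\partial^2g|*g*g)(y)=0$. This proves the first assertion. The second follows by differentiating $\int f_\theta dy=1$ twice.
\end{proof}

Let $\theta_0$ be a subcritical interior point of $\Theta$. By (\ref{fish}) and Theorem~\ref{terg}, the \textit{Fisher information}
\[
\mathcal I=\int\pi(d\bar x)\int_{\{f_{\theta_0}>0\}}\frac{\nabla f_{\theta_0}\nabla f_{\theta_0}^\top}{f_{\theta_0}}dy
\]
is finite.

\begin{condition}\label{c4}
The pair of functions $(\phi_1,\psi_1)$ at any $\theta\in\Theta\setminus\{\theta_0\}$ differs from the pair at $\theta_0$. Its derivative at $\theta_0$ in any direction is not identically zero.
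\end{condition}

Since $\pi$ is absolutely continuous, an affine function vanishing $\pi$-a.e.\ is zero. By (\ref{aff}), the first part of the condition therefore says that $\theta_0$ is determined by the law of the observations. The second part says that $\mathcal I$ is invertible. Thus neither part can be dispensed with in (\ref{main}).

\begin{proposition}\label{pid}
Suppose that Condition~\ref{c4} holds with $R$ in place of $(\phi_1,\psi_1)$.

{\rm(i)} If $m=1$ and every $j\in J$ is passive, then Condition~\ref{c4} holds.

{\rm(ii)} In general, it holds for the mechanisms $\Delta R$ whenever $\Delta>0$ is sufficiently small.
\end{proposition}

\begin{proof}
(i) Fix $u_J$. At $\theta_0$, regard $R_1$ and $\Psi=\psi_1^1$ as functions of $u_1$ on the closed left half-plane. By (\ref{jac}), $\Re R_1'\le b_{11}<0$, so $0<|\Psi'|\le e^{b_{11}}<1$. Hence $\Psi$ has a unique fixed point $u_*$. It is the only zero of $R_1$, it depends continuously on $u_J$, and it equals $0$ when $u_J=0$.

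We have $R_1\circ\Psi=\Psi'R_1$. Let $\tilde R$ be another $C^1$ solution of $\tilde R\circ\Psi=\Psi'\tilde R$. Then $\tilde R(u_*)=0$, and $\tilde R/R_1$ is constant along the orbits of $\Psi$, which converge to $u_*$. Thus $\tilde R=kR_1$ with $k=\tilde R'(u_*)/R_1'(u_*)$.

If $\theta$ gives the same $\psi_1$, we can take for $\tilde R$ the mechanism $R_1$ at $\theta$. Then $e^{\tilde R'(u_*)}=\Psi'(u_*)=e^{R_1'(u_*)}$. The difference $\tilde R'(u_*)-R_1'(u_*)$ is continuous in $u_J$ and real at $u_J=0$. So it vanishes, and $k=1$. If instead $\partial\psi_1=0$ at $\theta_0$, we can take $\tilde R=\partial R_1$. Then $0=\partial\Psi=kR_1\circ\Psi$, so $k=0$.

Now let $F$ be the difference of the two functions $R_0$ in the first case, and $\partial R_0$ in the second. If the corresponding difference or derivative of $\phi_1$ vanishes, then $\int_0^1F(\psi_s(u))ds=0$ for all $u$. Differentiating along the flow gives $F\circ\psi_1=F$. Hence $F(u_1,u_J)=F(u_*,u_J)$, and this value is zero by the integral identity.

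(ii) By compactness, there are finitely many points $u_l\in\bigcup_\rho\U_\rho$ such that
\[
\sum_l|R(u_l;\theta)-R(u_l;\theta_0)|\ge c|\theta-\theta_0|,\qquad\theta\in\Theta.
\]
As $\Delta\to0$, the vector $\Delta^{-1}(\phi_\Delta(u_l),\psi_\Delta(u_l)-u_l)$ converges to $R(u_l)$ uniformly in $\theta$, together with its gradient. It therefore satisfies the same inequality with $c/2$.
\end{proof}

\section{Asymptotics of the estimators}

We now assume Conditions~\ref{c1}--\ref{c3} and~\ref{c4}, with $\theta_0$ a subcritical interior point of $\Theta$. The initial state is an arbitrary fixed point of $D$, and probabilities refer to $\theta_0$ unless stated otherwise. Put
\[
Z_n(\theta)=\prod_{k=1}^n\frac{f_\theta}{f_{\theta_0}}(X_{k-1},X_k),\qquad\ell_k=\frac{\nabla f_{\theta_0}}{f_{\theta_0}}(X_{k-1},X_k),\qquad S_n=\frac1{\sqrt n}\sum_{k=1}^n\ell_k.
\]
By Proposition~\ref{pzero}, the $\ell_k$ are martingale differences. Theorem~\ref{terg} gives the convergence of the conditional variances and Lindeberg's condition. Hence $S_n\overset{\rm d}{\longrightarrow}N(0,\mathcal I)$.

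From now on let
\[
\rho=n^{1/\beta},\qquad r_n=c\rho^{-\gamma},\qquad\Omega_n=\Big\{\max_{k\le n}[\bar X_k]\le\rho\Big\}.
\]
Since $n^{-1}\sum_{k\le n}[\bar X_k]^\beta$ converges, we have $\P(\Omega_n)\to1$. Note also that $nr_n^2$ grows like a positive power of $n$. Let $J_k$ be the indicator of $\{[\bar X_{k-1}]\vee[\bar X_k]\le\rho\}$, and put
\[
U_k(h)=\frac{f_{\theta_0+h}}{f_{\theta_0}}(X_{k-1},X_k)-1.
\]

\begin{lemma}\label{ltay}
There are $Q_k=Q_{k,n}\ge0$ with $\sum_{k\le n}Q_k=O_P(n)$ and $\max_{k\le n}Q_k=o_P(n)$ such that, on $\Omega_n$ and uniformly in $|h|\le r_n$,
\[
|U_k(h)-\la h,\ell_k\ra|\le C|h|^2Q_k,\qquad\sum_{k=1}^nU_k(h)=\sqrt n\la h,S_n\ra+o_P(n)|h|^2.
\]
\end{lemma}

\begin{proof}
Define
\[
H_k=\frac{\nabla^2f_{\theta_0}}{f_{\theta_0}}(X_{k-1},X_k),\qquad H_k^*=J_k\sup_{|h|\le r_n}\frac{|\nabla^3f_{\theta_0+h}|}{f_{\theta_0}}(X_{k-1},X_k).
\]
By (\ref{fish}) and Proposition~\ref{pzero}, $H_k$ is integrable and centered under the stationary law. So $\sum H_k=o(n)$, $\sum|H_k|=O(n)$ and $\max|H_k|=o(n)$ almost surely. Summing (\ref{shell}) over the $j$ with $\rho_j\le2\rho$ gives
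\[
\E H_k^*\le C\rho^{3\gamma-\beta}\E[\bar X_{k-1}]^\beta.
\]
Hence $r_n\sum\E H_k^*\le Cn\rho^{2\gamma-\beta}=o(n)$. The lemma follows from Taylor's formula, with $Q_k=|H_k|+r_nH_k^*$.
\end{proof}

\begin{theorem}\label{tlan}
The model is locally asymptotically normal at $\theta_0$. More precisely, for every $K>0$,
\[
\sup_{|h|\le K}\Big|\log Z_n(\theta_0+h/\sqrt n)-\la h,S_n\ra+\frac12\la h,\mathcal Ih\ra\Big|\overset{\rm p}{\longrightarrow}0.
\]
\end{theorem}

\begin{proof}
Write $U_k=U_k(h/\sqrt n)$. By Lemma~\ref{ltay}, uniformly in $|h|\le K$,
\[
\sum_k\big(U_k-\la h,\ell_k\ra/\sqrt n\big)^2\le Cn^{-2}\max_kQ_k\sum_kQ_k=o_P(1).
\]
Theorem~\ref{terg} gives $n^{-1}\sum\ell_k\ell_k^\top\to\mathcal I$ and $\max|\ell_k|=o(\sqrt n)$. Hence $\max|U_k|=o_P(1)$ and $\sum U_k^2=\la h,\mathcal Ih\ra+o_P(1)$. Also $\sum U_k=\la h,S_n\ra+o_P(1)$. It remains to expand $\sum\log(1+U_k)$.
\end{proof}

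\begin{theorem}\label{tmle}
Every MLE over $\Theta$ satisfies
\[
\sqrt n(\hat\theta_n-\theta_0)=\mathcal I^{-1}S_n+o_P(1)\overset{\rm d}{\longrightarrow}N(0,\mathcal I^{-1}),
\]
and $2\log Z_n(\hat\theta_n)$ converges in law to a chi-square variable with $\dim\theta$ degrees of freedom. The MLE is regular and asymptotically efficient.
\end{theorem}

Here an estimator $\tilde\theta_n$ is \textit{regular} if, under $\theta_n=\theta_0+h/\sqrt n$, the law of $\sqrt n(\tilde\theta_n-\theta_n)$ has a limit independent of $h$. Under local asymptotic normality, H\'ajek's theorem states that any such limit is the convolution of $N(0,\mathcal I^{-1})$ with a probability measure; see Ibragimov and Has'minskii (1981, Section~II.9). \textit{Efficiency} means that this measure is the unit mass at zero.

\begin{proof}
\textit{Step 1: $|\hat\theta_n-\theta_0|\le r_n$ with probability tending to one.} We use a covering argument. Let $a_\theta(x)=\int(f_\theta f_{\theta_0})^{1/2}dy$, and let $\{u_l\}$ be dense in $\bigcup_\rho\U_\rho$. Write $\theta=\theta_0+te$ with $t\ge0$ and $|e|=1$. Let $g_l(t,e,x)$ be the difference of the transforms (\ref{aff}) at $\theta$ and $\theta_0$, taken at time one and at $u_l$, divided by $t$. For $t=0$ use the directional derivative. The function
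\[
F(t,e,x)=\sum_l2^{-l}\big(1\wedge|g_l(t,e,x)|^2\big)
\]
is bounded, depends on $x$ through $\bar x$, and is continuous on the compact set of admissible $(t,e)$. By Condition~\ref{c4}, its integral against $\pi$ is positive at every $(t,e)$. Moreover,
\[
1-a_\theta(x)\ge\tfrac18\|f_\theta-f_{\theta_0}\|_{L^1}^2\ge ct^2F(t,e,x).
\]
By the uniform law of large numbers, the event
\[
\Omega_n'=\Big\{\sum_{k=1}^n(1-a_\theta(X_{k-1}))\ge cn|\theta-\theta_0|^2\text{ for all }\theta\in\Theta\Big\}
\]
has probability tending to one.

Cover $\{\theta\in\Theta:|\theta-\theta_0|\ge r_n\}$ by polynomially many balls of radius $n^{-4}$ with centers in this set. Fix one of them, with center $\theta$, and let $\bar f$ be the supremum of the densities over it. For $[\bar x]\le\rho$, (\ref{shell}) with $k=1$ gives $\int_{|y_I|\le\rho}(\bar f-f_\theta)dy\le n^{-2}$ when $n$ is large. Hence
\[
\int_{|y_I|\le\rho}(\bar ff_{\theta_0})^{1/2}dy\le a_\theta(x)+1/n.
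\]
Since $te^{1-t}\le1$, the product
\[
\prod_{k=1}^nJ_k\,(\bar f/f_{\theta_0})^{1/2}(X_{k-1},X_k)\exp\{1-a_\theta(X_{k-1})-1/n\}
\]
has expectation at most one. By Markov's inequality, the probability that $\Omega_n\cap\Omega_n'$ occurs and $Z_n\ge1$ somewhere in the ball is at most $\exp\{1-cnr_n^2\}$. The sum of these bounds over all the balls tends to zero. As $Z_n(\hat\theta_n)\ge1$, the claim follows.

\textit{Step 2: $\sqrt n(\hat\theta_n-\theta_0)=O_P(1)$.} Since $\mathcal I$ is invertible, we can choose $K$ so that the stationary mean of $\la e,\ell_k\ra^2\wedge K^2$ is at least $c$ for every unit vector $e$. Let $h=|h|e$ with $|h|\le r_n$. For large $n$, Lemma~\ref{ltay} gives, on $\Omega_n$,
\[
U_k(h)^2\wedge1\ge|h|^2\big(\la e,\ell_k\ra^2\wedge K^2-CKr_nQ_k\big).
\]
Now use $\log(1+t)\le t-(t^2\wedge1)/6$, Lemma~\ref{ltay} and the uniform law of large numbers in $e$. With probability tending to one,
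\[
\log Z_n(\theta_0+h)\le\sqrt n|h||S_n|-cn|h|^2\qquad\text{for all }|h|\le r_n.
\]
Together with Step 1, this proves the claim.

\textit{Step 3.} Let $\hat h=\sqrt n(\hat\theta_n-\theta_0)$. Compare the expansion of Theorem~\ref{tlan} at $\hat h$ and at $\mathcal I^{-1}S_n$. We get
\[
\la\hat h-\mathcal I^{-1}S_n,\mathcal I(\hat h-\mathcal I^{-1}S_n)\ra=o_P(1),\qquad2\log Z_n(\hat\theta_n)=\la S_n,\mathcal I^{-1}S_n\ra+o_P(1).
\]
This gives both limit laws. By Le Cam's third lemma, $S_n$ converges in law to $N(\mathcal Ih,\mathcal I)$ under $\theta_0+h/\sqrt n$. Thus $\hat\theta_n$ is regular with limit $N(0,\mathcal I^{-1})$.
\end{proof}

We finish by checking the non-degeneracy conditions in three families. In each of them the coefficients are assumed to satisfy Conditions~\ref{c1} and~\ref{c2}(a).

\begin{example}[Affine jump-diffusions]
Let the measures $\mu_i$ be finite and $\beta>2$, as in the models of Duffie et al.\ (2000) with normal or exponential jumps. Let $V$ be the range of $A_0+\dots+A_m$, and suppose that its dimension is constant. Then (\ref{act}) holds near $\Theta$. The drift matrix of the process between jumps differs from $B$, in the convention of Condition~\ref{c2}, by a bounded matrix of the form $B'\Pi$. This does not affect (\ref{kal}). So Condition~\ref{c2}(b) is just Kalman's rank condition at each $\theta\in\Theta$.

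If the rank condition fails, there is $\xi\ne0$ with $\Pi e^{tB}\xi=0$ for all $t$. Then $\la e^{(1-t)B}\xi,X_t\ra$ is deterministic until the first jump, so $\la\xi,X_1\ra$ has an atom. Within this family, therefore, Theorem~\ref{tmle} applies at every subcritical identifiable interior point as soon as the transition densities exist.
\end{example}

\begin{example}[Arbitrary jumps with an elliptic diffusion part]
If $A_0+\dots+A_m$ is uniformly positive definite, then Condition~\ref{c2}(b) holds with $V=\R^d$. The jump measures are unrestricted beyond Condition~\ref{c1}, so any $\beta>2$ suffices. They may be singular and of infinite variation. No relation between $b_{0i}$ and $(A_i)_{ii}$ is needed.
\end{example}

\begin{example}[Stable branching]
Let $m=d$ and
\[
R_i(u)=\la b_i,u\ra+c_iu_i^2+\sigma_i^{\alpha_i}(-u_i)^{\alpha_i}/\alpha_i,\qquad i\in I.
\]
Suppose that $\sigma_i$ and $b_{ik}$, $k\ne i$, are bounded away from zero and that $\alpha_i$ ranges over a compact subset of $(1,2)$. The coefficients $c_i$ may vanish identically, and $\mu_0$ is arbitrary subject to Condition~\ref{c1}. The stable L\'evy densities satisfy Condition~\ref{c1} for $1<\beta<\min_i\inf_O\alpha_i$. Also
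\[
-\Re R_i(\ii\xi)\ge c|\xi_i|^{\alpha_i},\qquad\int1\wedge\la\xi,z\ra^2\mu_i(dz)\le C|\xi_i|^{\alpha_i}.
\]
Hence Condition~\ref{c3}(b) holds. It holds likewise for the alpha-Heston model, in which $m=1$, the log-price is passive and $A_1$ is positive definite.

For $m=1$, Proposition~\ref{pid}(i) reduces identifiability to that of $R$. In (\ref{scir}), for instance, it follows from the linear independence of $u$, $(-u)^\alpha$ and $(-u)^\alpha\log(-u)$, and of distinct powers of $-u$. So (\ref{main}) holds for $\theta=(a,b,\sigma,\alpha)$ at every interior point of any compact set $\Theta\subset(0,\infty)^3\times(1,2)$.
\end{example}

\section*{References}
\small
\begin{description}\itemsep0pt
\item Barczy, M., Ben Alaya, M., Kebaier, A. and Pap, G. (2019). Asymptotic properties of maximum likelihood estimator for the growth rate of a stable CIR process based on continuous time observations. \textit{Statistics} 53; arXiv:1711.02140.
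\item Bayraktar, E. and Cl\'ement, E. (2023). Estimation of a pure-jump stable Cox--Ingersoll--Ross process. arXiv:2304.02386.
\item Ben Alaya, M., Kebaier, A., Pap, G. and Tran, N.K. (2019). Local asymptotic properties for the growth rate of a jump-type CIR process. arXiv:1903.00358.
\item Bobkov, S.G., Chistyakov, G.P. and G\"otze, F. (2014). Fisher information and the central limit theorem. \textit{Probab. Theory Related Fields} 159, 1--59.
\item Carrasco, M., Chernov, M., Florens, J.-P. and Ghysels, E. (2007). Efficient estimation of general dynamic models with a continuum of moment conditions. \textit{J. Econometrics} 140, 529--573.
\item Debussche, A. and Fournier, N. (2013). Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \textit{J. Funct. Anal.} 264, 1757--1778.
\item Duffie, D., Filipovi\'c, D. and Schachermayer, W. (2003). Affine processes and applications in finance. \textit{Ann. Appl. Probab.} 13, 984--1053.
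\item Duffie, D., Pan, J. and Singleton, K. (2000). Transform analysis and asset pricing for affine jump-diffusions. \textit{Econometrica} 68, 1343--1376.
\item Filipovi\'c, D., Mayerhofer, E. and Schneider, P. (2013). Density approximations for multivariate affine jump-diffusion processes. \textit{J. Econometrics} 176, 93--111.
\item Friesen, M., Jin, P., Kremer, J. and R\"udiger, B. (2020a). Regularity of transition densities and ergodicity for affine jump-diffusion processes. arXiv:2006.10009.
\item Friesen, M., Jin, P. and R\"udiger, B. (2020b). Existence of densities for multi-type CBI processes. \textit{Stochastic Process. Appl.} 130; arXiv:1810.00400.
\item Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. \textit{Ann. Inst. Fourier} 13, 203--210.
\item Hartman, P. and Wintner, A. (1942). On the infinitesimal generators of integral convolutions. \textit{Amer. J. Math.} 64, 273--298.
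\item Ibragimov, I.A. and Has'minskii, R.Z. (1981). \textit{Statistical Estimation: Asymptotic Theory}. Springer, New York.
\item Ivanenko, D.O. and Kulik, A.M. (2013). LAN property for discretely observed solutions to L\'evy driven SDE's. arXiv:1308.3089.
\item Jiao, Y., Ma, C., Scotti, S. and Zhou, C. (2021). The alpha-Heston stochastic volatility model. \textit{Math. Finance} 31, 943--978.
\item Jin, P., Kremer, J. and R\"udiger, B. (2020). Existence of limiting distribution for affine processes. \textit{J. Math. Anal. Appl.} 486; arXiv:1812.05402.
\item Li, C. and Chen, D. (2016). Estimating jump-diffusions using closed-form likelihood expansions. \textit{J. Econometrics} 195, 51--70.
\item Li, Z. and Ma, C. (2013). Asymptotic properties of estimators in a stable Cox--Ingersoll--Ross model. arXiv:1301.3243; published in \textit{Stochastic Process. Appl.} 125 (2015), 3196--3233.
\item Singleton, K.J. (2001). Estimation of affine asset pricing models using the empirical characteristic function. \textit{J. Econometrics} 102, 111--141.
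\item Zhang, X. and Glynn, P.W. (2018). Affine jump-diffusions: stochastic stability and limit theorems. arXiv:1811.00122.
\end{description}

\end{document}
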